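\documentclass{elsarticle}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=2.4cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Om}{\Omega}
\newcommand{\la}{\lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\vf}{\vec f}
\newcommand{\vh}{\vec h}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\spt}{spt}

\begin{document}

\begin{frontmatter}
\title{A short proof of existence for nonhomogeneous quasilinear parabolic equations beyond the duality pairing}
\author{Claude}
\date{Autonomous unpublished manuscript}

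\begin{abstract}
We give an elementary proof of the theorem of Adimurthi, Byun and Kim on the existence of \emph{very weak solutions} to parabolic equations of $p$-Laplace type with data in $L^{p-\beta}$. Both the a priori estimate and the passage to the limit follow from one inequality for the relation $w_t=\dv b$, obtained by testing with a mollification of $w$ of variable radius. The proof uses no Calder\'on--Zygmund theory, Muckenhoupt weights, Whitney coverings or biting lemma. It allows measurable coefficients and requires of the domain only a measure density condition.
\end{abstract}
\end{frontmatter}

\section{Introduction}

This paper concerns the existence of \emph{very weak solutions} to the problem
\begin{equation}\label{main}
\begin{cases}
u_t-\dv\A(x,t,\nabla u+\vh)=-\dv\big(|\vf|^{p-2}\vf\big)&\text{in }\Om_T:=\Om\times(0,T),\\
u=0&\text{on }\partial_p\Om_T,
\end{cases}
\end{equation}
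where $\A$ is a monotone vector field with $p$-growth and $\Om\subset\RR^n$ is bounded and may have a rough boundary.

For $\vf,\vh\in L^p$ the problem is solved by the theory of monotone operators. For $\vf,\vh\in L^{p-\beta}$ the equation still has a meaning, but the product of the flux and the gradient need not be integrable. The energy estimate and the usual identification of the nonlinear limit both depend on this product, so both have to be replaced.

In the elliptic case, estimates below the natural exponent go back to Iwaniec and Sbordone \cite{IS} and to Lewis \cite{Lewis}, who used the Lipschitz truncation of Acerbi and Fusco \cite{AF}. Existence for small $\beta$ was proved by Bul\'i\v{c}ek and Schwarzacher \cite{BS}. They restored the duality in a weighted space and applied the biting div--curl lemma of \cite{BDS}.

In the parabolic case, Kinnunen and Lewis \cite{KL} constructed a Lipschitz truncation from a Whitney covering; see \cite{DRW,DSSV,KKS} for later versions. Bul\'i\v{c}ek, Burczak and Schwarzacher \cite{BBS} extended the weighted method to parabolic systems of linear growth, and \cite{ABK0} contains a partial existence result for homogeneous equations of $p$-growth. Existence for \eqref{main} is the main theorem of Adimurthi, Byun and Kim \cite[Theorem 4.3]{ABK}, and we know of no other proof of it. They derive a weighted Calder\'on--Zygmund estimate from the comparison estimates of \cite{AB}, for small BMO coefficients on Reifenberg flat domains, and combine it with a weighted truncation and the biting lemma.

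Our proof rests on a single inequality which does not involve $\A$. Suppose that $w_t=\dv b$ and that $w$ vanishes on the lateral boundary, and put $m=\max\{|\nabla w|,|b|^{1/(p-1)}\}$. Then, for a fixed $\sigma<p$ and all large $\la$,
\begin{equation}\label{idea}
\iint_{\{m\le\la\}}b\cdot\nabla w\,dz\le C\la^{p-\sigma}\iint_{\{m>\la\}}m^\sigma\,dz .
\end{equation}
Integrating in $\la$ gives the a priori estimate. Along a sequence $w_k\to0$, the inequality holds in the limit on \emph{every bounded measurable set}. On a set where the data and the weak limits are bounded, coercivity absorbs its right-hand side, and monotonicity then gives pointwise convergence of the gradients. \emph{No estimate in a fixed weighted space is needed}, and we neither use nor reprove the one in \cite[Theorem 4.1]{ABK}.

Several ideas are borrowed. Truncating on a level set of a maximal function and integrating over the levels is the method of \cite{Lewis,KL}. The scaling of time by $\la^{2-p}$ and the treatment of the time derivative in \eqref{identity} follow \cite{KL,DRW,DSSV}. Identifying the limit on an exhausting family of measurable sets is in the spirit of \cite{BDS,BS,BBS}. Mollifiers of variable radius are due to Burenkov \cite{Bur}; see also \cite{HPR}. The $L^2$ bound uses Hedberg's optimization of the radius \cite{Hed}; a related local bound for $p=2$ appears in \cite{KK}. Our contribution is to use \eqref{idea} for both halves of the proof, and to prove it with an explicit test function which is Lipschitz in time as well as in space.

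Sections \ref{sec2} and \ref{sec3} contain the assumptions and the standard facts that we quote, and Section \ref{sec4} states the results. In Section \ref{sec5} we prove \eqref{idea} and the a priori estimate. Section \ref{sec6} localizes \eqref{idea} along sequences, and Section \ref{sec7} completes the proof of existence.

\section{Preliminaries}\label{sec2}

Throughout we assume
\begin{equation}\label{range}
\max\Big\{1,\frac{2n}{n+2}\Big\}<p<\infty ,
\end{equation}
so that $W_0^{1,p}(\Om)\subset L^2(\Om)$. We write $z=(x,t)$.

\subsection{Assumptions on the nonlinear structure}

The field $\A(z,\xi)$ is measurable in $z$ and continuous in $\xi$. There are constants $\Lambda_0,\Lambda_1>0$ such that, for a.e.\ $z$ and all $\xi\ne\xi'$,
\begin{equation}\label{structure}
\A(z,\xi)\cdot\xi\ge\Lambda_0|\xi|^p,\qquad
|\A(z,\xi)|\le\Lambda_1|\xi|^{p-1},\qquad
\big(\A(z,\xi)-\A(z,\xi')\big)\cdot(\xi-\xi')>0 .
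\end{equation}
These conditions follow at once from those in \cite[Section 2.1]{ABK}. For $t\notin(0,T)$ we set $\A=\Lambda_0|\xi|^{p-2}\xi$ and $\vf=\vh=0$.

\begin{lemma}\label{coercive}
There are $c_0,C_0>0$, depending only on $p,\Lambda_0,\Lambda_1$, with the following property. Let $b=\A(z,a+\xi)+\zeta$, where $|\xi|\le N$ and $|\zeta|\le N^{p-1}$, and let $m=\max\{|a|,|b|^{1/(p-1)}\}$. If $m\ge C_0N$, then $a\cdot b\ge c_0m^p$.
\end{lemma}

\begin{proof}
With $y=|a+\xi|$, we have $m\le C(y+N)$ and
$a\cdot b\ge\Lambda_0y^p-\Lambda_1y^{p-1}N-N^{p-1}(y+N)$.
If $C_0$ is large, then $N$ is at most a small multiple of $y$. Hence $a\cdot b\ge\frac12\Lambda_0y^p$ and $m\le2Cy$.
\end{proof}

\subsection{Structure of $\Om$}

The set $\Om$ is open and bounded, and there are $\nu,S_0>0$ such that
\begin{equation}\label{density}
|B_r(x_0)\setminus\Om|\ge\nu|B_r|\qquad\text{for all }x_0\in\partial\Om\text{ and }0<r\le S_0 .
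\end{equation}
Every $(\gamma,S_0)$-Reifenberg flat domain with $\gamma\le1/8$ satisfies \eqref{density} with $\nu=(7/16)^n$. Indeed, in suitable coordinates centered at $x_0$, the set $B_r\setminus\Om$ contains $B_r\cap\{y_n\le-r/8\}$, which contains a ball of radius $7r/16$.

\subsection{Maximal functions}

The cylinders $Q_r(z)=B_r(x)\times(t-r^2,t+r^2)$ are the balls of the parabolic metric $\max\{|x-x'|,|t-t'|^{1/2}\}$. For a parameter $\delta\in(0,S_0]$ we put
\[
\M g(z)=\sup_{0<r\le4\delta}\fint_{Q_r(z)}|g| .
\]
We use Lebesgue's differentiation theorem for these cylinders and the Hardy--Littlewood inequality $\|\M g\|_{L^\vartheta}\le C(n,\vartheta)\|g\|_{L^\vartheta}$ for $\vartheta>1$; see \cite[Chapter I]{Stein}.

\subsection{Very weak solution}

For $\beta>0$ with $p-\beta>\max\{1,p-1\}$ we write $q=p-\beta$ and $\ell=q/(p-1)$. The \emph{flux} of a function $u$ is
\begin{equation}\label{flux}
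b=\A(z,\nabla u+\vh)-|\vf|^{p-2}\vf .
\end{equation}

\begin{definition}\label{def_sol}
Let $\vf,\vh\in L^q(\Om_T)$. A function $u\in L^2(\Om_T)\cap L^q(0,T;W_0^{1,q}(\Om))$ is a very weak solution of \eqref{main} if its flux satisfies
\begin{equation}\label{integrated}
u(\cdot,t)=\dv\int_0^tb(\cdot,\tau)\,d\tau\quad\text{in }\mathcal D'(\Om)\text{ for a.e. }t\in(0,T).
\end{equation}
\end{definition}

Such a solution belongs to $C([0,T];W^{-1,\ell}(\Om))$ and vanishes at $t=0$. Subtracting \eqref{integrated} at the times $t+\tau$ and $t$ gives the formulation by Steklov averages $[\,\cdot\,]_\tau$ used in \cite{ABK}:
\[
\int_{\Om\times\{t\}}\big(\partial_t[u]_\tau\,\varphi+[b]_\tau\cdot\nabla\varphi\big)\,dx=0\qquad\text{for a.e. }t\in(0,T-\tau).
\]
By density, this holds for all $\varphi\in W_0^{1,\ell'}(\Om)$, where $\ell'=\frac{p-\beta}{1-\beta}\ge p$.

\subsection{Notation}

We fix the exponents
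\[
\sigma=\frac{p+\max\{1,p-1\}}2<p,\qquad s=\frac{\sigma}{\max\{1,p-1\}}>1 .
\]
Functions on $\Om\times\RR$ are extended by zero to $\RR^{n+1}$. The symbol $\iint$ denotes integration over $\Om\times\RR$, or over the indicated part of it, and $\chi_E$ is the indicator function of $E$.

We call $(w,b)$ an \emph{admissible pair} if $w\in L^\sigma(I;W_0^{1,\sigma}(\Om))$ and $b\in L^{\sigma/(p-1)}(\Om\times I;\RR^n)$ for every bounded interval $I$, and $w_t=\dv b$ in $\mathcal D'(\Om\times\RR)$. Then
\begin{equation}\label{pair}
\iint w\,\varphi_t=\iint b\cdot\nabla\varphi
\end{equation}
for every Lipschitz function $\varphi$ with compact support in $\Om\times\RR$. The \emph{size} of the pair is
\[
m=\max\{|\nabla w|,|b|^{1/(p-1)}\},\qquad\text{so that}\quad|b\cdot\nabla w|\le m^p .
\]

\section{Some standard lemmas}\label{sec3}

The first lemma is a form of Poincar\'e's inequality; see \cite[Section 7.8]{GT}.

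\begin{lemma}\label{poincare}
If $w\in W^{1,1}(B_r)$ vanishes on a set of measure at least $c|B_r|$, then $\int_{B_r}|w|\le C(n,c)\,r\int_{B_r}|\nabla w|$.
\end{lemma}

The second is the existence and uniqueness theorem for monotone evolution equations \cite[Theorem 30.A]{Zeidler}, applied on $(0,R)$ for every $R>0$.

\begin{lemma}\label{energy}
If $\vf$ and $\vh$ are bounded, there is a unique $u\in C([0,\infty);L^2(\Om))\cap L^p_{\rm loc}([0,\infty);W_0^{1,p}(\Om))$ with $u(0)=0$ and $u_t=\dv b$, where $b$ is the flux \eqref{flux}. It satisfies $\frac12\|u(t)\|_{L^2}^2+\int_0^t\int_\Om b\cdot\nabla u=0$ for all $t>0$.
\end{lemma}

We extend $u$ and $b$ by zero to $t<0$ and call $u$ the \emph{weak solution}. Then $(u,b)$ is an admissible pair. Since we work on the whole time axis, the initial and final times will need no separate treatment.

The third is a case of the Aubin--Lions lemma \cite[Corollary 4]{Simon}.

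\begin{lemma}\label{aubin}
Let $I$ be a bounded interval and $1<s\le q$. A sequence which is bounded in $L^q(I;W_0^{1,q}(\Om))$, and whose time derivatives are bounded in $L^1(I;W^{-1,s}(\Om))$, is precompact in $L^q(\Om\times I)$.
\end{lemma}

\section{Main theorems}\label{sec4}

Assume \eqref{range}, \eqref{structure} and \eqref{density}. With $c_0$ from Lemma \ref{coercive} and $C_1=C_1(n,p,\nu)$ from Lemma \ref{level} below, put
\[
\alpha_0=\frac{p-\sigma}2\min\Big\{1,\frac{c_0}{2C_1}\Big\}.
\]
We first state the a priori estimate.

\begin{theorem}\label{apriori}
Let $0<\beta\le\alpha_0$ and let $\vf,\vh$ be bounded. Let $u$ be the weak solution, $b$ its flux and $m$ the size of $(u,b)$. Then, for every bounded interval $I$,
\begin{equation}\label{estimate}
\iint_{\Om\times I}m^q\le C\big(Y+|I|\,Y^{\frac q{2-\beta}}\big),\qquad Y:=\iint_{\Om_T}(|\vf|+|\vh|)^q ,
\end{equation}
where $C=C(n,p,\Lambda_0,\Lambda_1,\nu,S_0,\Om)$.
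\end{theorem}

\begin{definition}[Choice of $\beta_0$]\label{beta0}
We fix $\beta_0=\beta_0(n,p,\Lambda_0,\Lambda_1,\nu)>0$ such that:
\begin{enumerate}
\item $\beta_0\le\alpha_0/2$;
\item if $p>2$, then $\beta_0\le p-2$;
\item if $p\le2$, then $2q(q-1)\ge n(p-1)(2-q)$ for all $q\in[p-\beta_0,p]$.
\end{enumerate}
The last condition can be met because, by \eqref{range}, the inequality is strict at $q=p$.
\end{definition}

\begin{theorem}\label{existence}
Let $0<\beta\le\beta_0$. For all $\vf,\vh\in L^{p-\beta}(\Om_T;\RR^n)$, problem \eqref{main} has a very weak solution
$u\in L^2(\Om_T)\cap L^{p-\beta}(0,T;W_0^{1,p-\beta}(\Om))$.
\end{theorem}

\begin{remark}
Taking $\nu=(7/16)^n$ gives \cite[Theorem 4.3]{ABK}, with $\gamma_0=1/8$ and with $\beta_0$ depending only on $n,p,\Lambda_0,\Lambda_1$. The small BMO condition on $\A$ and the structural hypotheses on $\vh$ imposed there are not needed.
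\end{remark}

\section{A priori estimates}\label{sec5}

In the first two subsections $(w,b)$ is an admissible pair of size $m$, the parameter $\delta\in(0,S_0]$ is fixed, and constants depend only on $n,p,\nu$ unless stated otherwise. We write
\[
g=\max\{|\nabla w|,|b|\},\qquad H(z)=\frac1\delta\fint_{Q_\delta(z)}|w| .
\]

\subsection{A mollifier which vanishes near the boundary}

Fix $0\le\phi\in C_c^\infty(Q_1(0))$ with integral one, and let $\phi_r(x,t)=r^{-n-2}\phi(x/r,t/r^2)$. Fix a smooth $\theta:\RR\to[0,1]$ with $\theta=0$ on $(-\infty,1]$ and $\theta=1$ on $[2,\infty)$. Define
\[
W(z,r)=\theta\Big(\frac{d(x)}r\Big)\,(w*\phi_r)(z),\qquad d(x)=\min\{\delta,\dist(x,\RR^n\setminus\Om)\}.
\]
Note that $W$ and its derivatives vanish when $r\ge d(x)$, and in particular when $r\ge\delta$.

\begin{lemma}\label{mollifier}
For all $r>0$ we have
\begin{equation}\label{derivatives}
|\nabla W|+|\partial_rW|+r|\partial_tW|\le C\Big(\fint_{Q_{3r}(z)}g+H(z)\Big),
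\end{equation}
where $\nabla W$ is taken at the points of differentiability of $d$. At every Lebesgue point $z\in\Om\times\RR$ of $w$,
\begin{equation}\label{closeness}
|w(z)-W(z,r)|\le Cr\big(\M g(z)+H(z)\big).
\end{equation}
\end{lemma}

\begin{proof}
We may assume $r<d(x)$ in \eqref{derivatives}, so that $Q_r(z)\subset\Om\times\RR$. The equation $w_t=\dv b$ and the identity $r\partial_r\phi_r=-\dv(x\phi_r)-2\partial_t(t\phi_r)$ give, at $z$,
\[
\nabla(w*\phi_r)=\nabla w*\phi_r,\qquad
\partial_t(w*\phi_r)=b*\nabla\phi_r,\qquad
r\partial_r(w*\phi_r)=-\nabla w*(x\phi_r)-2\,b*(t\nabla\phi_r).
\]
Here convolutions of vectors are summed over the components. Hence the terms in which $w*\phi_r$ is differentiated contribute at most $C\fint_{Q_r(z)}g$.

The terms in which $\theta$ is differentiated occur only if $r<d(x)<2r$, and they are bounded by $Cr^{-1}\fint_{Q_r(z)}|w|$. If $d(x)=\delta$, this is at most $CH(z)$. Otherwise $B_{3r}(x)$ contains a ball $B_r(x_0)$ with $x_0\in\partial\Om$. Then \eqref{density} and Lemma \ref{poincare}, applied at each time, give the bound $C\fint_{Q_{3r}(z)}|\nabla w|$.

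This proves \eqref{derivatives}. Since $W(z,r)\to w(z)$ as $r\to0$, integrating the bound for $\partial_rW$ over $(0,\min\{r,\delta\})$ gives \eqref{closeness}.
\end{proof}

\subsection{The level set inequality}

\begin{lemma}\label{level}
Let $\eta\ge0$ be a smooth function on $\RR^{n+1}$ which vanishes for large $|t|$, and let $\eta^*(z)=\sup_{Q_{4\delta}(z)}\eta$. If $H\le1$ on $\spt\eta$, then
\begin{equation}\label{level_eq}
\iint_{\{m\le1\}}\eta\,b\cdot\nabla w\le C_1\iint_{\{m>1\}}\eta^*m^\sigma+C\delta\iint\big(|b||\nabla\eta|+|\eta_t|\,\M w\big),
\end{equation}
where $C_1=C_1(n,p,\nu)>0$.
\end{lemma}

\begin{proof}
The set $E=\{z\in\RR^{n+1}:\M g(z)\le2\}$ is closed, and it is nonempty because $g$ vanishes outside $\Om\times\RR$. For $\ve>0$ define
\[
\rho(z)=\max\{\ve,\dist(z,E)\},\qquad v(z)=W(z,\rho(z)),
\]
with the distance taken in the parabolic metric. The function $\rho$ is $1$-Lipschitz in $x$, and $\rho^2$ is $1$-Lipschitz in $t$. Thus $|\nabla\rho|\le1$ and $|\rho_t|\le1/\rho$. Being a smooth function of $z$, $d(x)$ and $\rho(z)$, the function $v$ is locally Lipschitz in $(x,t)$ and obeys the chain rule a.e. It vanishes where $d(x)\le\ve$.

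\emph{Step 1: bounds for $v$.}
If $\rho(z)\le r<\delta$, then $Q_{3r}(z)\subset Q_{4r}(z')$ for some $z'\in E$. So, for $z\in\spt\eta$ and all $r\ge\rho(z)$, the left-hand side of \eqref{derivatives} is at most $C$. Consequently, a.e.\ in $\spt\eta\cap(\Om\times\RR)$,
\begin{equation}\label{vbounds}
|\nabla v|+\rho|v_t|\le C,\qquad|w-v|\le C\rho\,(1+\M g),\qquad|v|\le C\min\{\delta,\M w\}.
\end{equation}
The first bound is the chain rule, and the second is \eqref{closeness}. The bound $|v|\le C\delta$ follows by integrating $\partial_rW$ from $\rho$ to $\delta$, and $|v|\le C\M w$ is clear from the definition.

\emph{Step 2: testing.}
Take $\varphi=\eta v$ in \eqref{pair}. Since $\iint\eta vv_t=-\frac12\iint\eta_tv^2$, we obtain
\begin{equation}\label{identity}
\iint\eta\,\big(b\cdot\nabla v-(w-v)v_t\big)=\iint\Big(\big(wv-\tfrac12v^2\big)\eta_t-v\,b\cdot\nabla\eta\Big).
\end{equation}
By \eqref{vbounds}, the right-hand side is bounded by the last term of \eqref{level_eq}, which we denote by $\mathcal R$. The integrand on the left is bounded in absolute value by $C\eta\,(1+\M g)$, uniformly in $\ve$.

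Let $z\in E\cap\spt\eta\cap(\Om\times\RR)$ be a Lebesgue point of $w$, $\nabla w$ and $b$. For $\ve<d(x)/2$ we have $v=w*\phi_\ve$ near $z$. As $\ve\to0$, it follows that $\nabla v(z)\to\nabla w(z)$ and
\[
|(w-v)v_t|(z)\le C\ve\,\big|\big((b-b(z))*\nabla\phi_\ve\big)(z)\big|\to0 ,
\]
where we used that $\nabla\phi_\ve$ has integral zero. Dominated convergence on $E$ now yields
\begin{equation}\label{goodset}
\iint_E\eta\,b\cdot\nabla w\le C\iint_{E^c}\eta\,\M g+\mathcal R .
\end{equation}

\emph{Step 3: removing the maximal function.}
We have $\{m\le1\}=\{g\le1\}$, $|b\cdot\nabla w|\le g^2$, and $g\le2$ a.e.\ on $E$. Replacing $E$ by $\{m\le1\}$ on the left of \eqref{goodset} therefore costs at most $\iint_{E^c}\eta+4\iint_{\{g>1\}}\eta$.

Let $g_1=g\chi_{\{g>1\}}$, so that $\M g\le1+\M g_1$. Then $\M g_1>1$ a.e.\ on $E^c\cup\{g>1\}$, and $\M g\le2(\M g_1)^s$ on $E^c$. Hence
\[
\iint_{\{m\le1\}}\eta\,b\cdot\nabla w\le C\iint\eta\,(\M g_1)^s+\mathcal R\le C_1\iint\eta^*g_1^s+\mathcal R .
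\]
In the last step we used $\eta^{1/s}\M g_1\le\M\big((\eta^*)^{1/s}g_1\big)$ and the Hardy--Littlewood inequality. Finally, $g_1^s\le m^\sigma\chi_{\{m>1\}}$ by the choice of $s$.
\end{proof}

For $\la>0$ define
\[
\Phi_\la=b\cdot\nabla w\,\chi_{\{m\le\la\}}-C_1\la^{p-\sigma}m^\sigma\chi_{\{m>\la\}}.
\]
We record three elementary properties. First,
\begin{equation}\label{Phibound}
|\Phi_\la|\le(1+C_1)\,\la^{p-\vartheta}m^\vartheta\qquad\text{for }\sigma\le\vartheta\le p .
\end{equation}
Second, the rescaled pair
\begin{equation}\label{scaling}
\big(\la^{-1}w(x,\la^{2-p}t),\ \la^{1-p}b(x,\la^{2-p}t)\big)
\end{equation}
is admissible, and its function $\Phi_1$ equals $\la^{-p}\Phi_\la(x,\la^{2-p}t)$. Third, for $0<\alpha\le\alpha_0$ and $L>0$,
\begin{equation}\label{Psi}
\alpha\int_L^\infty\Phi_\la\,\frac{d\la}{\la^{1+\alpha}}\ \ge\ \Psi_{\alpha,L}:=\frac{b\cdot\nabla w-\frac{c_0}2m^p\chi_{\{m>L\}}}{\max\{m,L\}^\alpha}.
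\end{equation}
Indeed, the first term of $\Phi_\la$ contributes exactly $b\cdot\nabla w\,\max\{m,L\}^{-\alpha}$. The second is present only if $m>L$, and then its contribution is at least $-\frac{\alpha C_1}{p-\sigma-\alpha}m^{p-\alpha}\ge-\frac{c_0}2m^{p-\alpha}$.

\begin{corollary}\label{global}
Suppose that $m\in L^p(\Om\times\RR)$ and that
\begin{equation}\label{large}
\fint_{B_{S_0}(x)\times I}|w|\le\la S_0\qquad\text{for all }x\text{ and all intervals }I\text{ of length }2\la^{2-p}S_0^2 .
\end{equation}
Then $\iint\Phi_\la\le0$.
\end{corollary}

\begin{proof}
By \eqref{scaling} we may assume $\la=1$. Then \eqref{large} says that $H\le1$ for $\delta=S_0$. Apply Lemma \ref{level} with $\eta=\psi(t/R)$, where $\psi\in C_c^\infty(\RR;[0,1])$ and $\psi(0)=1$. By Poincar\'e's inequality $w\in L^p(\Om\times\RR)$, so H\"older's inequality shows that the last term in \eqref{level_eq} is $O(R^{-1/p})$. Let $R\to\infty$.
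\end{proof}

\subsection{Proof of Theorem \ref{apriori}}

Put $K=|\vf|+|\vh|$. Lemma \ref{coercive} with $N=K(z)$, together with $|b\cdot\nabla u|\le m^p$, gives
\begin{equation}\label{lower}
b\cdot\nabla u\ge c_0m^p-(1+c_0)\,m^p\chi_{\{m<C_0K\}} .
\end{equation}
By the energy identity of Lemma \ref{energy}, it follows that $m\in L^p(\Om\times\RR)$. We may assume $m\not\equiv0$. Then
\[
J(\la)=\iint m^p\max\{m,\la\}^{-\beta}
\]
is positive, finite, continuous and nonincreasing for $\la>0$.

We first find the levels at which \eqref{large} holds. For $0<\ve\le1$ we have
\[
m\le\ve\la+\ve^{1-p}\la^{1-q}m^p\max\{m,\la\}^{-\beta},
\]
as one checks separately for $m\le\ve\la$, for $\ve\la<m\le\la$ and for $m>\la$. Let $|I|=2\la^{2-p}S_0^2$. Since $\int_\Om|u|\,dx\le\diam\Om\int_\Om m\,dx$ at almost every time,
\[
\fint_{B_{S_0}(x)\times I}|u|\le\la\,\frac{\diam\Om}{|B_{S_0}|}\Big(\ve|\Om|+\ve^{1-p}S_0^{-2}\la^{\beta-2}J(\la)\Big).
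\]
Fixing $\ve$ small, we find $\kappa=\kappa(n,p,S_0,\Om)>0$ such that \eqref{large} holds whenever $J(\la)\le\kappa\la^{2-\beta}$.

Let $L>0$ be the solution of $J(L)=\kappa L^{2-\beta}$. By Corollary \ref{global}, $\iint\Phi_\la\le0$ for all $\la\ge L$. Hence $\iint\Psi_{\beta,L}\le0$, by \eqref{Psi} and Fubini's theorem, which applies because of \eqref{Phibound} with $\vartheta=p$. On the other hand, \eqref{lower} gives
\[
\Psi_{\beta,L}\ge\frac{c_0}2\,m^p\max\{m,L\}^{-\beta}-(1+c_0)(C_0K)^q .
\]
Therefore $\kappa L^{2-\beta}=J(L)\le CY$. Since $\iint_{\Om\times I}m^q\le J(L)+|\Om||I|L^q$ for every bounded interval $I$, this proves \eqref{estimate}. \qed

\section{Compactness}\label{sec6}

Along a sequence tending to zero, the level set inequality can be restricted to an arbitrary bounded measurable set.

\begin{lemma}\label{local}
Let $0<\beta<\alpha_0$, and let $(w_k,b_k)$ be admissible pairs of sizes $m_k$. Suppose that, for every bounded interval $I$, the sequence $m_k$ is bounded in $L^q(\Om\times I)$ and $w_k\to0$ in $L^q(\Om\times I)$. Then, for every bounded measurable $F\subset\Om\times\RR$ and every $L>0$,
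\[
\limsup_{k\to\infty}\iint_F\Psi^k_{\alpha_0,L}\le0 ,
\]
where the superscript $k$ refers to the pair $(w_k,b_k)$.
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{localPhi}
\limsup_{k\to\infty}\iint_F\Phi_\la^k\le0\qquad\text{for every }\la>0 .
\end{equation}
By \eqref{scaling} we may assume $\la=1$. Fix $0\le\eta\in C_c^\infty(\RR^{n+1})$ and $0<\delta\le\min\{1,S_0\}$. Since $w_k\to0$, the hypothesis $H\le1$ of Lemma \ref{level} holds on $\spt\eta$ for all large $k$. Moreover, $\eta^*\le\eta+C(\eta)\delta$, and $\eta^*$ vanishes outside a bounded set independent of $\delta$. Thus \eqref{level_eq} gives $\iint\eta\,\Phi_1^k\le C\delta$ for all large $k$, with $C$ independent of $k$ and $\delta$. Letting $k\to\infty$ and then $\delta\to0$, we obtain
\[
\limsup_{k\to\infty}\iint\eta\,\Phi^k_1\le0 .
\]
By \eqref{Phibound} with $\vartheta=\sigma$, the functions $\Phi_1^k$ are bounded in $L^{q/\sigma}$ on bounded sets, and $q/\sigma>1$. Approximating $\chi_F$ in $L^{(q/\sigma)'}$ by such functions $\eta$, supported in a fixed bounded set, proves \eqref{localPhi}.

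By \eqref{Phibound} with $\vartheta=q$, we have $\iint_F|\Phi_\la^k|\le C\la^\beta$ uniformly in $k$. The function $\la^{\beta-1-\alpha_0}$ is integrable on $(L,\infty)$. The lemma therefore follows from \eqref{Psi}, \eqref{localPhi} and Fatou's lemma in the variable $\la$.
\end{proof}

\section{Proof of Theorem \ref{existence}}\label{sec7}

Let $K=|\vf|+|\vh|$. Let $u_k$ be the weak solution with the data $\vf\chi_{\{K\le k\}}$ and $\vh\chi_{\{K\le k\}}$, and let $b_k$ be its flux for these data. By Theorem \ref{apriori} and Lemma \ref{aubin}, there is a subsequence such that, for every bounded interval $I$,
\[
u_k\to u\ \text{ in }L^q(\Om\times I),\qquad
u_k\rightharpoonup u\ \text{ in }L^q(I;W_0^{1,q}(\Om)),\qquad
b_k\rightharpoonup b\ \text{ in }L^\ell(\Om\times I).
\]
The limit $(u,b)$ is an admissible pair which vanishes for $t<0$. Hence
\begin{equation}\label{primitive}
u=\dv P\quad\text{in }\Om\times\RR,\qquad\text{where }P(\cdot,t)=\int_{-\infty}^tb(\cdot,\tau)\,d\tau .
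\end{equation}
This is \eqref{integrated}. It remains to show that $b$ is the flux of $u$ and that $u\in L^2(\Om_T)$.

\medskip
\emph{Step 1: $b$ is the flux of $u$.}
Put
\[
\xi=\nabla u+\vh,\qquad\zeta=-|\vf|^{p-2}\vf-b,\qquad e=\A(z,\xi)+\zeta .
\]
We must show that $e=0$. It suffices to do so on $F=\{z\in\Om_T:K+|\nabla u|+|b|\le N\}$ for each $N$. The fields $\xi$, $\zeta$ and $e$ are bounded on $F$.

Let $w_k=u_k-u$, and let $m_k$ be the size of the admissible pair $(w_k,b_k-b)$. For $k\ge N$ we have
\begin{equation}\label{onF}
b_k-b=\A(z,\nabla w_k+\xi)+\zeta\qquad\text{on }F .
\end{equation}
By Lemma \ref{coercive}, we can fix $L\ge1$ so large that, for all $k\ge N$,
\[
(b_k-b)\cdot\nabla w_k\ge c_0m_k^p\quad\text{on }F\cap\{m_k>L\},\qquad\text{and}\qquad\frac{c_0}2L^{p-1}\ge1+\|e\|_{L^\infty(F)} .
\]
With $\Psi^k$ formed from the pair $(w_k,b_k-b)$, consider
\[
Z_k=L^{\alpha_0}\Psi^k_{\alpha_0,L}-e\cdot\nabla w_k .
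\]
Lemma \ref{local} and $\nabla w_k\rightharpoonup0$ give $\limsup_k\iint_FZ_k\le0$. On $F\cap\{m_k\le L\}$, \eqref{onF} and monotonicity give
\[
Z_k=\big(\A(z,\nabla w_k+\xi)-\A(z,\xi)\big)\cdot\nabla w_k\ge0 .
\]
On $F\cap\{m_k>L\}$, since $p-\alpha_0\ge1$,
\[
Z_k\ge\frac{c_0}2L^{\alpha_0}m_k^{p-\alpha_0}-|e|\,m_k\ge\Big(\frac{c_0}2L^{p-1}-|e|\Big)m_k\ge1 .
\]
Thus $Z_k\ge0$ on $F$, so $Z_k\to0$ in $L^1(F)$ and, along a subsequence, a.e.\ in $F$.

At a point where $Z_k\to0$ we have $m_k\le L$ for all large $k$. So $\nabla w_k(z)$ is bounded, and by continuity and strict monotonicity its only cluster point is $0$. Now \eqref{onF} shows that $b_k-b\to e$ a.e.\ in $F$. Since also $b_k-b\rightharpoonup0$ in $L^\ell(F)$, we conclude that $e=0$ a.e.\ in $F$.

\medskip
\emph{Step 2: $u\in L^2(\Om_T)$.}
If $p>2$, then $q\ge2$ and there is nothing to prove. Let $p\le2$, so that $\ell\ge q$. We apply Lemma \ref{mollifier} to $(u,b)$ with $\delta=S_0$; from here on constants may depend on this pair. The function $H$ is bounded on $\Om_T$, and $G=1+\M g$ belongs to $L^q(\Om_T)$.

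The norms $\|P(\cdot,t)\|_{L^\ell(\Om)}$ are bounded for $t\le T+S_0^2$. Hence \eqref{primitive} and H\"older's inequality give, for $z\in\Om_T$ and $r<d(x)$,
\[
|W(z,r)|\le|(P*\nabla\phi_r)(z)|\le Cr^{-1-n/\ell},
\]
while $W(z,r)=0$ for $r\ge d(x)$. By \eqref{closeness}, for a.e.\ $z\in\Om_T$ and all $r>0$,
\[
|u(z)|\le C\big(r\,G(z)+r^{-1-n/\ell}\big).
\]
The choice $r=G(z)^{-\ell/(2\ell+n)}$ yields $|u|^2\le CG^{2(\ell+n)/(2\ell+n)}$. The third condition in Definition \ref{beta0} says exactly that this exponent is at most $q$. Therefore $u\in L^2(\Om_T)$, and $u$ is a very weak solution of \eqref{main}. \qed

\end{document}
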